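\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathbf{1}}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\braket}[1]{\langle #1 \rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\TD}{\mathrm{TD}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Oracle}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\List}{\mathsf{List}}
\newcommand{\Test}{\mathsf{Test}}

\title{Quantum One-Wayness Without Pseudorandom States}
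\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
One-way functions exist if and only if pseudorandom generators do. In the quantum setting, pseudorandom states (Ji, Liu, and Song, 2018) imply one-way state generators (Morimae and Yamakawa, 2022), but the converse has remained open. So has the question of whether weakly pseudorandom states, which can be distinguished from Haar-random states with small but non-negligible advantage, can be made fully pseudorandom.

We show that both implications fail relative to a unitary oracle. For every constant $c$, we construct an oracle relative to which pure one-way state generators exist, private-key quantum money exists, and weakly pseudorandom states with $n$-bit keys and advantage $n^{-c}$ exist, but pseudorandom states do not. The impossibility covers non-uniform generators that use quantum key generation, discard ancillas, and query the oracle, its inverse, and its conjugate in superposition. Our main tool is a strong data processing inequality with quantum side information. It says that a resource state holding about $\mu$ copies of a random $m$-qubit phase state retains only an $O\left(\frac{\log \mu}{m}\right)$ fraction of any correlation with the description of that state, up to a small additive error.
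\end{abstract}

\section{Introduction}
A theorem of H{\aa}stad, Impagliazzo, Levin, and Luby \cite{HILL99} turns any one-way function into a pseudorandom generator. Both primitives have counterparts whose outputs are quantum states. A \textit{pseudorandom state generator}, or PRS, maps a classical key $k$ to a state $\ket{\varphi_k}$ such that polynomially many copies of $\ket{\varphi_k}$ look like copies of a Haar-random state \cite{JLS18}. A \textit{one-way state generator}, or OWSG, only has to make it hard to recover a valid key from the copies \cite{MY22}. These objects are of interest because they suffice for commitments and other tasks \cite{AQY22,MY22}, and yet they might exist even if one-way functions do not \cite{Kre21a}.

Pseudorandom states give one-way state generators \cite{MY22,CGG+23}. A quantum version of \cite{HILL99} would be the converse:

\begin{problem}[Pseudorandomness from one-wayness]
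\label{prob:hill}
Can a PRS be constructed from an arbitrary OWSG with pure outputs?
\end{problem}

An easier task starts from a \textit{weak} PRS, for which the advantage of every efficient distinguisher is at most some fixed inverse polynomial. Weak classical generators with enough stretch can be strengthened by taking the XOR of independent outputs \cite{DIJK09,MT09}, and amplification theorems are also known for OWSGs \cite{MY24} and quantum commitments \cite{BQSY24}. For pseudorandom states, recent work amplifies the \textit{number of copies} from one to any fixed polynomial \cite{BZ26}, but this does not address the advantage.

\begin{problem}[Security amplification]
\label{prob:amp}
Can a PRS be constructed from an arbitrary weak PRS?
\end{problem}

There has been substantial progress toward a positive answer to Problem~\ref{prob:hill}. Khurana and Tomer \cite{KT24} built commitments from pure OWSGs, and Batra \cite{Bat26} showed that EFI pairs, which are equivalent to commitments, yield states that are pseudorandom given a \textit{single} copy. What is missing is a generator that stays secure given any polynomial number of copies. The swap test forces such a generator to have nearly pure outputs. This obstructs the classical approach, because hashing a quantum state and discarding part of it usually leaves a mixed state.

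To our knowledge, earlier oracle separations leave both problems open. Single-copy and multi-copy pseudorandomness are separated in the common Haar state model \cite{CCS25,AGL24}, but OWSGs are broken in that model too \cite{BCN24}, as they are in the related world of \cite{BMM+24}. Hhan \cite{Hha26} separated pseudorandom states from pseudorandom unitaries, which concerns the next step up. Chen, Wang, and Xie \cite{CWX26} separated efficiently verifiable one-way puzzles from one-way functions, using puzzles that can be sampled but not reproduced from a seed. The closest result is due to Hhan, Oh, and Sohn \cite{HOS26}, who gave a quantum \textit{channel} oracle relative to which one-way functions exist but PRSs of superlogarithmic length do not. Their oracle measures every query, and so their result applies to constructions that cannot run the underlying primitive coherently. However, coherent access is exactly how pseudorandom states are built from one-way functions \cite{JLS18,BS19}. In this work, we ask whether coherent access also suffices to build them from OWSGs.

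\subsection{Our Results}
We answer both problems in the negative for all relativizing constructions.

\begin{theorem}[Informal version of Theorems~\ref{thm:no_prs} and~\ref{thm:exist}]
\label{thm:main}
For every constant $c$, there is a unitary oracle relative to which:
\begin{enumerate}[(1)]
\item pure OWSGs and private-key quantum money exist,
\item weak PRSs with $n$-bit keys and advantage $n^{-c}$ exist, and
\item PRSs do not exist.
\end{enumerate}
\end{theorem}

Fully black-box constructions relativize \cite{RTV04,CCS25}. So, Theorem~\ref{thm:main} rules out such constructions of a PRS from any primitive in (1) or (2), even if the construction and the reduction can run the primitive and the adversary as unitaries, forward and backward. It follows that the same is true of any primitive that implies a PRS, such as pseudorandom unitaries.

\paragraph{The Primitives That Exist}
The generators in (1) and (2) have uniformly random keys and prepare their outputs exactly, without garbage. The OWSG and the weak PRS resist non-uniform circuits of size $2^{\Omega(n)}$.

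\paragraph{The Generators That Are Broken}
Item (3) applies to every polynomial-size generator whose output length is at least the logarithm of its key length. The generator may be non-uniform, may sample its key with a quantum oracle algorithm, and may discard any number of ancillas. It may also query the controlled, inverse, conjugate, and transposed oracle. Our attack succeeds for all sufficiently large security parameters.

\medskip
The proof rests on an inequality that does not mention algorithms. Let $\ket{\psi_s}$ be the $m$-qubit state whose amplitudes have equal magnitudes and uniformly random signs $s$. Let $R$ hold a superposition over different numbers of copies of $\ket{\psi_s}$, where the number is Poisson distributed with mean $\mu \ge 2$.

\begin{theorem}[Informal version of Theorem~\ref{thm:sdpi}]
\label{thm:sdpi_informal}
For every quantum system $X$ whose state depends on $s$,
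\[
I(X:R) \le O\left(\frac{\log \mu}{m}\right) \cdot I(X:s) + \frac{2}{\mu}.
\]
\end{theorem}

Notice that the bound does not depend on the dimension of $X$, or on how $X$ was prepared.

\subsection{Our Techniques}
The first part of our oracle prepares an independent random phase state $\ket{\psi_y}$ for each label $y \in \{0,1\}^n$. The second part performs optimal distinguishing measurements, but these measurements know the descriptions of only a small random fraction of the states. We call those states \textit{revealed}. The map $y \mapsto \ket{\psi_y}$ is then a weak PRS. A tensor product of $n$ independently chosen states is one-way, because it almost certainly has a factor that is not revealed. Our task is to show that no generator can combine the states in a way that hides the revealed ones, as XOR would do for classical strings.

We begin by replacing queries to each $\ket{\psi_y}$ with a resource state $R_y$ made of copies of $\ket{\psi_y}$. This technique is due to Ambainis, Rosmanis, and Unruh \cite{ARU14}; see also \cite{JLS18,GZ25}. An observer who holds all of the resource states, and guesses the key, can make further copies of the generator's output. Since the output is nearly pure, the old and new copies lie together in a symmetric subspace. Hence, from this observer's point of view, the output has less entropy than copies of a Haar-random state would have.

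There are exponentially many resource states, so we must exchange them for something that an efficient attack can use. Kretschmer \cite{Kre21b} exchanged such resource states for classical samples by averaging over phases. That is not possible here, because the generator's output is itself correlated with the phases. Instead, we use Theorem~\ref{thm:sdpi_informal}, which says that receiving $R_y$ is no more informative than receiving the description of $\ket{\psi_y}$ with a small probability. This way of reading a strong data processing inequality, as a comparison with an erasure channel that can be applied one coordinate at a time, appears in the work of Polyanskiy and Wu \cite{PW17} and, for quantum channels, of Hirche, Rouz\'e, and Stilck Fran\c{c}a \cite{HRF22}. We prove a version that holds with very high probability over the revealed set, at the price of keeping polynomially many resource states. The attacker prepares those by querying the oracle.

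To prove Theorem~\ref{thm:sdpi_informal}, we use the fact that a Poisson superposition of copies is a coherent state. Up to an isometry, it is a product of qubits, one for each sign. The chain rule reduces the theorem to a single sign. There, the estimates of Gao and Rouz\'e \cite{GR21} for relative entropy reduce it to an inequality in one real variable.

Finally, a generator could use the second part of the oracle to find out which states are revealed, and then avoid them. We prevent this by revealing states in levels, where higher levels require wider queries. Each generator is attacked from a level that it is too small to query.

\section{Preliminaries}

\subsection{Notation}
We write $\log$ for the binary logarithm and $\TD$ for trace distance. Entropy $S(A)$, conditional entropy $S(A|B)$, mutual information $I(A:B)$, and relative entropy $S(\omega \| \sigma)$ are measured in nats. Classical random variables are identified with diagonal quantum registers. For an indexed family such as $(s_y)$, we abbreviate $(s_y)_{y \in T}$ by $s_T$. The symmetric subspace of $\cH^{\otimes r}$ is $\Sym^r(\cH)$. Recall that the average of $r$ copies of a Haar-random state is maximally mixed on this subspace.

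\subsection{Oracles and Cryptographic Primitives}
A unitary oracle is a countable family of unitary gates. An oracle circuit may use a fixed finite universal gate set, the oracle gates, their inverses, conjugates, and transposes, and controlled versions of all of these. Its \textit{size} is the number of gates plus the number of qubits. Adversaries are non-uniform families of such circuits, and the choice of circuit may depend on the oracle.

We embed $m$-qubit states in $m+1$ qubits by prepending $\ket{1}$, and let $\ket{\bot} := \ket{0^{m+1}}$. The following oracle appears in \cite{ARU14}, and we use the name from \cite{Kre21b}.

\begin{definition}
The \emph{canonical state preparation oracle} for $\ket{\psi}$ is
\[
\Oracle_\psi := \id - (\ket{\psi} - \ket{\bot})(\bra{\psi} - \bra{\bot}).
\]
\end{definition}

It exchanges $\ket{\bot}$ with $\ket{\psi}$ and fixes their orthogonal complement. Note that $\|\Oracle_\psi - \Oracle_{\psi'}\| \le 3\|\ket{\psi} - \ket{\psi'}\|$. We will use it for the \textit{phase states}
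\[
\ket{\psi_s} := \frac{1}{\sqrt{D}}\sum_{i=1}^D s(i)\ket{i}, \qquad s \in \{-1,1\}^D.
\]
For these states, $\Oracle_\psi$ equals its own inverse, conjugate, and transpose.

\begin{definition}[\cite{JLS18}]
\label{def:prs}
A \emph{state generator} is a polynomial-size family of pairs of circuits, indexed by a security parameter $\lambda$. The first circuit samples a key $k \in \{0,1\}^\kappa$, and the second maps $k$ to a possibly mixed $a$-qubit state $\rho_k$. We require $2^a \ge \kappa \ge \lambda$ for large $\lambda$.\footnote{Short keys can be padded, so this includes all generators with $a = \omega(\log \lambda)$, as well as those with $\kappa = \lambda$ and $a \ge \log \lambda$. Some such condition is needed, since a key much longer than $2^a$ can simply describe a random state.} The generator is a \emph{PRS} if every polynomial-size adversary has negligible advantage in distinguishing copies of $\rho_k$ from equally many copies of a Haar-random state. It is an \emph{$\eps$-weak PRS} if the advantage of each such adversary is at most $\eps(\lambda)$ for large $\lambda$.
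\end{definition}

\begin{definition}[\cite{MY22}]
A \emph{pure OWSG} efficiently maps a uniformly random key $k$ to a state $\ket{\varphi_k}$ such that, if a polynomial-size adversary receives copies of $\ket{\varphi_k}$ and outputs $k'$, then $\E\left[|\braket{\varphi_{k'}|\varphi_k}|^2\right]$ is negligible.
\end{definition}

A \textit{private-key quantum money} scheme uses a secret key to issue and verify banknotes. It is secure if an efficient adversary with $t$ banknotes and access to verification has negligible probability of producing registers of which more than $t$ are accepted. The next fact is proved by a reduction that needs only copies of the state and the ability to run the counterfeiter. So, it holds relative to any oracle, and the keys need not be efficiently samplable.

\begin{fact}[\cite{JLS18}]
\label{fact:money}
Let $k$ be uniform in some set of keys, and let $\ket{\varphi_k}$ be states on $\omega(\log \lambda)$ qubits. Suppose that polynomial-size adversaries have negligible advantage in distinguishing copies of $\ket{\varphi_k}$ from copies of a Haar-random state. Then the money scheme that issues $\ket{\varphi_k}$, and verifies by projecting onto $\ket{\varphi_k}$, is secure.
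\end{fact}

\subsection{Other Useful Facts}
We use the chain rule, data processing, and the concavity of conditional entropy without comment. We also need the following.

\begin{fact}[\cite{BS19}]
\label{fact:design}
For uniform $s \in \{-1,1\}^D$, the average of $t$ copies of $\ket{\psi_s}$ is within trace distance $4t^2/D$ of the average of $t$ copies of a Haar-random state.
\end{fact}

\begin{fact}[\cite{Win16}]
\label{fact:continuity}
If two states on $AB$ have trace distance at most $\xi$, then their values of $S(A|B)$ differ by at most $2\xi\ln \dim A + 2\ln 2$.
\end{fact}

Define $f(x) := \frac{x \ln x}{x - 1}$ for $x > 0$, with $f(1) := 1$. Let $\sigma$ be positive definite with eigenvalues $\beta_i$, and let $M$ be Hermitian with entries $M_{ij}$ in the eigenbasis of $\sigma$. The \textit{Bogoliubov--Kubo--Mori form} is
\[
g_\sigma(M) := \int_0^\infty \Tr\left[M(\sigma + x)^{-1}M(\sigma + x)^{-1}\right]dx = \sum_{i,j} \frac{|M_{ij}|^2}{\beta_i} f\left(\frac{\beta_i}{\beta_j}\right).
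\]
The summand is symmetric in $i$ and $j$.

\begin{fact}[\cite{GR21}]
\label{fact:bkm}
Let $\omega$ and $\sigma > 0$ be states. Then $S(\omega\|\sigma) \le g_\sigma(\omega - \sigma)$. If $\omega \le 2\sigma$, then also $S(\omega\|\sigma) \ge \frac{1}{4} g_\sigma(\omega - \sigma)$.
\end{fact}

\begin{proof}
Put $\sigma_t = (1-t)\sigma + t\omega$. Taylor's formula for $t \mapsto S(\sigma_t\|\sigma)$ gives $S(\omega\|\sigma) = \int_0^1 (1-t) g_{\sigma_t}(\omega - \sigma)\,dt$. The form $g_\sigma$ is decreasing in $\sigma$ and homogeneous of degree $-1$. The two bounds now follow from $\sigma_t \ge (1-t)\sigma$ and $\sigma_t \le 2\sigma$, respectively.
\end{proof}

Lastly, as in \cite{Kre21a}, we handle non-uniform circuits by combining a union bound with concentration of measure. Here is the form that we need for phase states.

\begin{lemma}
\label{lem:concentration}
Let $s = (s_y)_{y \in Y}$ consist of finitely many independent uniform strings $s_y \in \{-1,1\}^{D_y}$, and let $v := \sum_y 1/D_y$. Suppose that a real function $F$ is \emph{$L$-Lipschitz}, meaning that
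\[
|F(s) - F(s')| \le L \max_y \left\| \ket{\psi_{s_y}} - \ket{\psi_{s'_y}} \right\|.
\]
Then for every $\xi > 0$, we have $\Pr\left[|F - \E F| > 2\xi\right] \le 2\exp\left(-\frac{2\xi^4}{L^4 v}\right)$.
\end{lemma}

\begin{proof}
Let $d(s,s')$ be the Hamming distance in which each coordinate of $s_y$ has weight $1/D_y$. Then $|F(s) - F(s')| \le 2L\sqrt{d(s,s')} \le \xi + L^2 d(s,s')/\xi$. So, the function
\[
G(s) := \min_{s'} \left( F(s') + L^2 d(s,s')/\xi \right)
\]
satisfies $F - \xi \le G \le F$, and $|F - \E F| > 2\xi$ implies $|G - \E G| > \xi$. Flipping one coordinate of $s_y$ changes $G$ by at most $L^2/(\xi D_y)$. The squares of these bounds sum to $L^4 v/\xi^2$, so the claim follows from McDiarmid's inequality \cite{McD89}.
\end{proof}

\section{Resource States}
\label{sec:resource}
In this section, we define our resource states and prove two things about them. They are strong enough to simulate queries to $\Oracle_\psi$, and yet they are much less informative than a description of $\ket{\psi}$.

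\begin{definition}
Let $\mu \ge 1$ and $\pi_\ell := e^{-\mu}\mu^\ell/\ell!$. For $\ket{\psi} \in \cH$, the \emph{resource state with mean $\mu$} is
\[
\ket{R_\psi} := \sum_{\ell \ge 0} \sqrt{\pi_\ell}\,\ket{\psi}^{\otimes \ell} \in \bigoplus_{\ell \ge 0}\Sym^\ell(\cH).
\]
\end{definition}

We will only consider finitely many $\ket{\psi}$ at a time, so all of our entropies involve finite-dimensional spaces. The first lemma is a variant of the simulations in \cite{ARU14,JLS18,GZ25}. We include a proof because we need Poisson weights, and because we need to control the simulation on a label.

\begin{lemma}
\label{lem:simulation}
There is a unitary $W$, independent of $\ket{\psi}$, such that for every unit vector $\ket{x}$,
\[
\left\| W\left(\ket{x}\ket{R_\psi}\right) - \left(\Oracle_\psi\ket{x}\right)\ket{R_\psi} \right\| \le \frac{2}{\sqrt{\mu}}.
\]
Consequently, a circuit that makes $q$ possibly controlled queries to gates of the form $\sum_y \ket{y}\bra{y} \otimes \Oracle_{\psi_y}$ can be simulated to trace distance $2q/\sqrt{\mu}$, given one resource state for each unknown $\ket{\psi_y}$.
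\end{lemma}

\begin{proof}
Let $\cH$ be the orthogonal complement of $\ket{\bot}$. For each $\ell \ge 0$, let $W$ exchange $\ket{\bot} \otimes \Sym^{\ell+1}(\cH)$ with the subspace $\Sym^{\ell+1}(\cH)$ of $\cH \otimes \Sym^\ell(\cH)$ in the natural way. Let $W$ fix everything orthogonal to these subspaces.

Set $\pi_{-1} = 0$, so that $\pi_{\ell-1} = \pi_\ell \cdot \ell/\mu$. If $\ket{x}$ is either $\ket{\bot}$ or $\ket{\psi}$, then the squared error is
\[
\sum_{\ell \ge 0}\left(\sqrt{\pi_\ell} - \sqrt{\pi_{\ell-1}}\right)^2 = \sum_{\ell \ge 0}\pi_\ell\left(1 - \sqrt{\ell/\mu}\right)^2 \le \sum_{\ell \ge 0}\pi_\ell\left(1 - \ell/\mu\right)^2 = \frac{1}{\mu}.
\]
If $\ket{x}$ is orthogonal to both, then the projection of $\ket{x}\ket{\psi}^{\otimes \ell}$ onto $\Sym^{\ell+1}(\cH)$ has squared norm $\frac{1}{\ell+1}$. The squared error is then $\sum_\ell \frac{2\pi_\ell}{\ell+1} \le \frac{2}{\mu}$. For general $\ket{x}$, Cauchy--Schwarz bounds the error by $\sqrt{(1+1+2)/\mu}$.

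This is an operator norm bound on a linear function of $\ket{x}$, so it is preserved by adding a workspace and by taking direct sums. Thus, we can simulate each query by applying $W$ to the $y$th resource state, controlled on the label $y$ and on any control qubit. For labels whose states are known, we apply $\Oracle_{\psi_y}$ itself. The errors add over the $q$ queries.
\end{proof}

We now turn to the strong data processing inequality, beginning with a single sign. Comparing Bogoliubov--Kubo--Mori forms is an established route to inequalities of this kind \cite{GR21,BGSW24}. The point of the next lemma is that the coefficient $\eta$ can be small while the additive error is much smaller than $p$, so that we can afford to sum it over all of the signs.

\begin{lemma}
\label{lem:one_sign}
Let $b \in \{-1,1\}$ be uniform. Given $b$, let $X$ be in an arbitrary state $\rho_b$, and let $C$ be a qubit in the state $\sqrt{1-p}\,\ket{0} + b\sqrt{p}\,\ket{1}$, where $0 < p < \frac12$. Put $\theta := \frac{p}{1-p}$. If $\eta > 0$ satisfies $\theta^{\eta/16} \le \frac{1}{2}$, then
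\[
I(X:C) \le \eta \cdot I(X:b) + 2\theta^{1 + \eta/32}.
\]
\end{lemma}

\begin{proof}
Let $\alpha := \eta/16$. We first claim that for every $u > 0$,
\begin{equation}
\label{eq:scalar}
\theta f(u/\theta) \le 2\alpha f(u) + \theta^{1 + \alpha/2}.
\end{equation}
Observe that $1/f(e^z) = \int_0^1 e^{-zt}\,dt$. This shows that $f$ is increasing, that $f(x) \le \sqrt{x}$ (by Jensen's inequality), and that $z \mapsto \ln f(e^z)$ is concave (by H\"older's inequality). If $u \le \theta^{1+\alpha}$, then the first two properties give $\theta f(u/\theta) \le \theta^{1+\alpha/2}$. The third property implies that $f(u/\theta)/f(u)$ is nonincreasing in $u$. So, if $u \ge \theta^{1+\alpha}$, then
\[
\frac{\theta f(u/\theta)}{f(u)} \le \frac{\theta f(\theta^\alpha)}{f(\theta^{1+\alpha})} = \frac{\alpha}{1+\alpha}\cdot\frac{1 - \theta^{1+\alpha}}{1 - \theta^\alpha} \le 2\alpha.
\]
This proves \eqref{eq:scalar}.

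Write $\rho_b = \rho + b\Delta$, and restrict $X$ to the support of $\rho$. Work in an eigenbasis of $\rho$ with eigenvalues $\beta_i$, and define $\nu_{ij} := |\Delta_{ij}|^2/\beta_i$ and $u_{ij} := \beta_i/\beta_j$. Because $-\rho \le \Delta \le \rho$, we have $\Delta = \rho^{1/2}M\rho^{1/2}$ for a Hermitian $M$ with $\|M\| \le 1$. Therefore
\begin{equation}
\label{eq:weights}
\sum_{i,j}\nu_{ij} = \Tr\left[\Delta\rho^{-1}\Delta\right] = \Tr\left[\rho M^2\right] \le 1.
\end{equation}
The product of the marginals of $X$ and $C$ is $\sigma := \rho \otimes \mathrm{diag}(1-p,p)$, and their joint state is
\[
\omega := \sigma + \sqrt{p(1-p)}\,\Delta \otimes \left(\ket{0}\bra{1} + \ket{1}\bra{0}\right).
\]
Hence:
\begin{align}
\label{eq:s1} I(X:C) &\le g_\sigma(\omega - \sigma)\\
\label{eq:s2} &= 2p\sum_{i,j}\nu_{ij} f(u_{ij}/\theta)\\
\label{eq:s3} &\le 4\alpha\sum_{i,j}\nu_{ij} f(u_{ij}) + 2\theta^{1+\alpha/2}\\
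\label{eq:s4} &\le 16\alpha \cdot I(X:b) + 2\theta^{1+\alpha/2}.
\end{align}
Here, \eqref{eq:s1} is the upper bound of Fact~\ref{fact:bkm}. For \eqref{eq:s2}, the entry in row $(i,0)$ and column $(j,1)$ contributes $p\nu_{ij}f(u_{ij}/\theta)$, and so does its transpose. Step \eqref{eq:s3} uses $p \le \theta$, \eqref{eq:scalar}, and \eqref{eq:weights}. For \eqref{eq:s4}, note that the sum equals $g_\rho(\Delta)$, and that $I(X:b) = \E_b S(\rho_b\|\rho) \ge \frac14 g_\rho(\Delta)$ by Fact~\ref{fact:bkm}, since $\rho_b \le 2\rho$.
\end{proof}

\begin{theorem}
\label{thm:sdpi}
Let $s \in \{-1,1\}^D$ be uniform. Given $s$, let $X$ be in an arbitrary state, and let $R$ hold the resource state for $\ket{\psi_s}$ with mean $\mu$. If $\eta > 0$ satisfies $(\mu/D)^{\eta/16} \le \frac12$, then
\[
I(X:R) \le \eta \cdot I(X:s) + 2\mu\left(\frac{\mu}{D}\right)^{\eta/32}.
\]
\end{theorem}

\begin{proof}
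If $s$ and $s'$ differ in $h$ coordinates, then their resource states have inner product
\[
\sum_{\ell \ge 0}\pi_\ell\left(1 - \frac{2h}{D}\right)^\ell = e^{-2\mu h/D}.
\]
Define $p$ by $1 - 2p = e^{-2\mu/D}$. The product states $\bigotimes_{i=1}^D\left(\sqrt{1-p}\,\ket{0} + s(i)\sqrt{p}\,\ket{1}\right)$ have exactly the same inner products. So, after an isometry that does not depend on $s$, we may assume that $R$ consists of these qubits $C_1,\ldots,C_D$. Note that $\theta = \frac{p}{1-p} = \tanh(\mu/D) \le \mu/D$. Then:
\begin{align}
\label{eq:b1} I(X:R) &= \sum_{i=1}^D I(XC_{<i} : C_i)\\
\label{eq:b2} &\le \eta\sum_{i=1}^D I(XC_{<i} : s(i)) + 2D\theta^{1+\eta/32}\\
\label{eq:b3} &\le \eta\sum_{i=1}^D I\big(X, s(1),\ldots,s(i-1) : s(i)\big) + 2D\theta^{1+\eta/32}\\
\label{eq:b4} &\le \eta \cdot I(X:s) + 2\mu(\mu/D)^{\eta/32}.
\end{align}
Here, \eqref{eq:b1} is the chain rule together with the independence of the $C_i$; \eqref{eq:b2} applies Lemma~\ref{lem:one_sign} with $XC_{<i}$ in place of $X$; \eqref{eq:b3} is data processing; and \eqref{eq:b4} is the chain rule together with the independence of the signs.
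\end{proof}

Taking $\eta = 64\log \mu/\log(D/\mu)$ gives Theorem~\ref{thm:sdpi_informal} when $D \ge \mu^2$. For smaller $D$, that statement is just data processing.

\section{Randomly Revealed States}
In this section, we show that the descriptions of a random subset of the states can stand in for almost all of the resource states. The idea is to visit the labels one at a time. If a label is revealed, then we trade its resource state for its description, which by Theorem~\ref{thm:sdpi} is worth far more. Otherwise, we either discard the resource state or pay a small fee $\tau$ to keep it. The occasional large gains offset the frequent small losses. Because no single loss exceeds $\tau$, they do so with very high probability.

\begin{theorem}
\label{thm:reveal}
Let $Y$ be a finite set, and let $s_y \in \{-1,1\}^{D_y}$ be independent and uniform for $y \in Y$. Given $s_Y$, let $A$ be in an arbitrary state, and let $R_y$ hold the resource state for $\ket{\psi_{s_y}}$ with mean $\mu$. Suppose that $0 < \delta \le \delta_y \le 1$ for all $y$, and that
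\begin{equation}
\label{eq:condition}
\sum_{y \in Y}\frac{4\mu}{\delta_y}\left(\frac{\mu}{D_y}\right)^{\delta_y/64} \le 1.
\end{equation}
Sample $T \subseteq Y$ by including each $y$ independently with probability $\delta_y$. Then for every $\tau > 0$, with probability at least $1 - e^{-\delta/(2\tau)}$ over $T$, there is a set $H \subseteq Y \setminus T$ such that
\[
S(A | s_T R_H) + \tau|H| \le S(A | R_Y) + 2.
\]
In particular, $|H| \le (\ln \dim A + 2)/\tau$.
\end{theorem}

In this statement, the entropies average over $s_Y$, with the sets $T$ and $H$ held fixed.

\begin{proof}
Put $\eta_y := \delta_y/2$ and $\eps_y := 2\mu(\mu/D_y)^{\eta_y/32}$. Then \eqref{eq:condition} says that $\sum_y \eps_y/\eta_y \le 1$. It also implies $(\mu/D_y)^{\eta_y/32} \le \frac14$, so Theorem~\ref{thm:sdpi} applies to each label with $\eta = \eta_y$.

We visit the labels in a fixed order, deciding whether $y \in T$ when we reach $y$. We maintain a set $H$, initially empty, and a collection of registers $Z$, initially $R_Y$. Define the potential $\Phi := S(A|Z) + \tau|H|$. On reaching $y$, write $Z = Z'R_y$, and let
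\[
u_y := I(AZ' : R_y), \qquad v_y := I(AZ' : s_y), \qquad c_y := \min\{u_y,\tau\}.
\]
These numbers are determined by the earlier decisions. The registers in $Z'$ belong to other labels, so they are independent of $s_y$. It follows that
\[
S(A|Z'R_y) = S(A|Z') - u_y \qquad\text{and}\qquad S(A|Z's_y) = S(A|Z') - v_y.
\]
We update $Z$ as follows:
\begin{itemize}
\item If $y \notin T$ and $u_y \le \tau$, then we discard $R_y$. If $y \notin T$ and $u_y > \tau$, then we keep $R_y$ and add $y$ to $H$. Either way, $\Phi$ increases by $c_y$.
\item If $y \in T$, then we replace $R_y$ by $s_y$. Theorem~\ref{thm:sdpi} gives $v_y \ge (u_y - \eps_y)/\eta_y$, so $\Phi$ changes by
\[
u_y - v_y \le \left(1 - \frac{1}{\eta_y}\right)u_y + \frac{\eps_y}{\eta_y} \le \left(1 - \frac{1}{\eta_y}\right)c_y + \frac{\eps_y}{\eta_y}.
\]
\end{itemize}
Define $J_y := c_y$ if $y \notin T$, and $J_y := (1 - 1/\eta_y)c_y$ if $y \in T$. At the end, $Z = s_TR_H$ and $\Phi \le S(A|R_Y) + 1 + \sum_y J_y$.

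It remains to bound $\sum_y J_y$. Let $\gamma := \delta/(2\tau)$, so that $x := \gamma c_y/\eta_y$ lies in $[0,1]$. Conditioned on the earlier decisions,
\[
\E\left[e^{\gamma J_y}\right] = e^{\gamma c_y}\left(1 - \delta_y\left(1 - e^{-x}\right)\right) \le \exp\left(\gamma c_y - \frac{\delta_y x}{2}\right) = 1,
\]
where we used $1 - e^{-x} \ge x/2$. Thus $\E\left[\exp\left(\gamma\sum_y J_y\right)\right] \le 1$, and Markov's inequality gives $\Pr\left[\sum_y J_y > 1\right] \le e^{-\gamma}$.

For the bound on $|H|$, note that $S(A|R_Y) \le \ln \dim A$. Also, $S(A|s_TR_H) \ge 0$, because the state is separable between $A$ and the other registers.
\end{proof}

\section{The Separating Oracle}
In this section, we prove Theorem~\ref{thm:main}. We define a distribution over oracles, and then show that each part of the theorem holds with probability $1$. Throughout, $c \ge 1$ is a fixed integer.

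\subsection{Construction}
A \textit{label} is a nonempty binary string. Let $D_n := 2^{n^{c+3}}$. For each label $y$ of length $n$, independently choose a uniform $s_y \in \{-1,1\}^{D_n}$, and write $\ket{\psi_y}$ for the corresponding phase state on $n^{c+3}$ qubits. The first part of the oracle consists of the gates
\[
\Oracle_n := \sum_{y \in \{0,1\}^n}\ket{y}\bra{y} \otimes \Oracle_{\psi_y}.
\]

For each \textit{level} $j \ge 4$, let $w_j := 2^{2^j}$. Choose a set $T_j$ of labels as follows, independently of everything else. It contains every label of length at most $\log w_j$, and no label longer than $w_j$. It contains each label of length $n$, for $\log w_j < n \le w_j$, independently with probability $\frac{1}{j^2n^c}$. The \textit{data revealed by level $j$} is
\[
\cG_j := \left(T_4,\ldots,T_j,\ s_{T_4 \cup \cdots \cup T_j}\right),
\]
and $\cG_3$ is empty.

The second part of the oracle has two gates for each level, $\List_j$ and $\Test_j$. We define them by induction, so that they have the following two properties:
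\begin{enumerate}[(a)]
\item They are determined by $\cG_j$.
\item They act on more than $w_j$ qubits, and on at most $\poly(w_j)$ qubits.
\end{enumerate}

Fix $j$, and write $w := w_j$ and $\mu := w^{10}$. A \textit{level-$j$ candidate} $\Gamma$ is a pair of oracle circuits as in Definition~\ref{def:prs}, of total size at most $w$, with $2^a \ge \kappa \ge 64$. We encode candidates as strings of $w^3$ bits. For a candidate, put $r := 7\kappa$. Let $\rho_\Gamma := \E_k\left[\rho_k^{\otimes r}\right]$, where $k$ is sampled by the first circuit, and let $\sigma_\Gamma$ be maximally mixed on $\Sym^r(\mathbb{C}^{2^a})$. By (b), a candidate can use only the gates $\Oracle_n$ with $n \le w$ and the gates of lower levels. So, by (a), $\rho_\Gamma$ is a function of $\cG_{j-1}$ and the signs $s_y$ with $|y| \le w$.

The attacker will hold truncated resource states
\[
\ket{\widetilde{R}_y} \propto \sum_{\ell=0}^{2\mu}\sqrt{\pi_\ell}\,\ket{1^\ell 0^{2\mu - \ell}}\ket{\psi_y}^{\otimes \ell}\ket{\bot}^{\otimes(2\mu - \ell)}.
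\]
One can prepare this state by creating the superposition in the first register with a chain of controlled rotations, and then making $2\mu$ controlled queries to $\Oracle_{|y|}$. Up to a fixed isometry, it is the normalized projection of the resource state onto $\ell \le 2\mu$. By the Poisson tail bound, this projection moves the resource state by at most $(e/4)^{\mu/2}$ in trace distance.

For a set $H$ of at most $w^{c+8}$ labels, each of length at most $w$, let $\widetilde{R}_H$ be the density matrix of $\bigotimes_{y \in H}\ket{\widetilde{R}_y}$. Define
\[
\Delta_{\Gamma,H} := \E\left[(\rho_\Gamma - \sigma_\Gamma) \otimes \widetilde{R}_H \;\middle|\; \cG_j\right].
\]
Let $H_\Gamma$ be the lexicographically first such set that maximizes $\|\Delta_{\Gamma,H}\|_1$. Let $\Pi_\Gamma$ project onto the positive eigenspace of $\Delta_{\Gamma,H_\Gamma}$. After padding registers with zeros to a common length, we set
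\[
\List_j\ket{\Gamma}\ket{z} := \ket{\Gamma}\ket{z \oplus H_\Gamma}, \qquad \Test_j\ket{\Gamma}\ket{x} := \ket{\Gamma}\left(\id - 2\Pi_\Gamma\right)\ket{x}.
\]
Both gates act trivially on strings that do not encode a candidate. Properties (a) and (b) hold by construction, which completes the definition of the oracle.

\subsection{Breaking Pseudorandom States}
The attack on a candidate $\Gamma$ uses $r$ copies of the challenge state. It learns $H_\Gamma$ from $\List_j$, prepares $\widetilde{R}_{H_\Gamma}$, and measures $\Pi_\Gamma$ with one controlled query to $\Test_j$. For a fixed oracle, its advantage is
\[
\mathrm{Adv}_\Gamma := \Tr\left[\Pi_\Gamma\left((\rho_\Gamma - \sigma_\Gamma) \otimes \widetilde{R}_{H_\Gamma}\right)\right].
\]

For the next two lemmas, fix a level $j$ and a candidate $\Gamma$. Also fix any value $\cF$ of $\cG_{j-1}$ and of the signs of all labels of length at most $\log w$. Let
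\[
Y := \left\{y : \log w < |y| \le w\right\} \setminus \left(T_4 \cup \cdots \cup T_{j-1}\right), \qquad T := T_j \cap Y.
\]
Conditioned on $\cF$, the signs $s_Y$ are uniform and $\rho_\Gamma$ is a function of $s_Y$ alone. Moreover, $T$ has its original distribution and is independent of $s_Y$. Let $A$ be the register that holds $\rho_\Gamma$, and let $R_y$ hold the untruncated resource state for $\ket{\psi_y}$. Write $d_t := \dim \Sym^t(\mathbb{C}^{2^a})$.

Since $r \le 7w$ and $a \le w$, we have $\ln \dim A \le 7w^2$. So, by Fact~\ref{fact:continuity},
\begin{equation}
\label{eq:continuity}
\text{states within trace distance $w^{-2}$ have values of $S(A|\,\cdot\,)$ within $16$ of each other.}
\end{equation}
If $A$ held copies of an independent Haar-random state, then its conditional entropy would be $\ln d_r$. We first show that the full collection of resource states brings it noticeably lower.

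\begin{lemma}
\label{lem:deficit}
If $\TD\left(\E[\rho_\Gamma \mid \cF],\sigma_\Gamma\right) \le w^{-4}$, then $S(A|R_Y) \le \ln d_r - 26$.
\end{lemma}

\begin{proof}
Let $K$ be the key. All expectations in this proof are over both $s_Y$ and $K$, which may be correlated. The swap test on two of the $r$ copies always passes on $\sigma_\Gamma$, so the hypothesis gives $\E\left[1 - \Tr\rho_K^2\right] \le 2w^{-4}$. The largest eigenvalue of $\rho_K$ is at least $\Tr\rho_K^2$, so $\rho_K$ is within trace distance $1 - \Tr\rho_K^2$ of a pure state. Hence $\E\left[\rho_K^{\otimes 2r}\right]$ is within $4rw^{-4} \le 28w^{-3}$ of a state $\omega$ supported on $\Sym^{2r}(\mathbb{C}^{2^a})$.

Given $K$ and $R_Y$, use Lemma~\ref{lem:simulation} to simulate $r$ more runs of the generator on the key $K$, and call the output $A'$. This is a channel on $KR_Y$ that does not depend on $s_Y$, since the lower levels and the remaining states are fixed by $\cF$. The runs make at most $rw$ queries. So, the state of $AA'$ is within $2rw/\sqrt{\mu} \le 14w^{-3}$ of $\E\left[\rho_K^{\otimes 2r}\right]$, and therefore within $42w^{-3} \le w^{-2}$ of $\omega$.

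Next, we compare dimensions. From $d_t = \prod_{i=1}^{2^a-1}\frac{t+i}{i}$, we get
\begin{equation}
\label{eq:dimensions}
\frac{d_r^2}{d_{2r}} = \prod_{i=1}^{2^a - 1}\frac{(r+i)^2}{i(2r+i)} \ge 4^{\kappa - 1}.
\end{equation}
Indeed, every factor is at least $1$, and each of the first $\kappa - 1$ factors is at least $\frac{r+i}{2i} \ge 4$. Then:
\begin{align}
\label{eq:e1} S(A|R_Y) &\le S(A|KR_Y) + \kappa\ln 2\\
\label{eq:e2} &\le S(A|A') + \kappa\ln 2\\
\label{eq:e3} &\le S(A|A')_\omega + \kappa\ln 2 + 16\\
\label{eq:e4} &\le \ln d_{2r} - \ln d_r + \kappa\ln 2 + 16\\
\label{eq:e5} &\le \ln d_r - (\kappa - 2)\ln 2 + 16.
\end{align}
Here, \eqref{eq:e1} holds because $K$ is a classical string of $\kappa$ bits; \eqref{eq:e2} is data processing; and \eqref{eq:e3} uses \eqref{eq:continuity}. For \eqref{eq:e4}, conjugate $\omega$ by $U^{\otimes 2r}$ for a Haar-random $U$. Each conjugation preserves the conditional entropy, and averaging cannot decrease it. By Schur's lemma, the average is maximally mixed on $\Sym^{2r}$, with a marginal that is maximally mixed on $\Sym^r$. Lastly, \eqref{eq:e5} uses \eqref{eq:dimensions}. The lemma follows because $\kappa \ge 64$.
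\end{proof}

We now transfer this loss of entropy to the attack.

\begin{lemma}
\label{lem:attack}
For all sufficiently large $j$, and for all $\Gamma$ and $\cF$,
\[
\Pr\left[\mathrm{Adv}_\Gamma < 2w^{-5} \;\middle|\; \cF\right] \le 3e^{-w^4/2}.
\]
\end{lemma}

\begin{proof}
We first check the hypothesis of Theorem~\ref{thm:reveal}. A label $y \in Y$ of length $n$ has $j^2 \le 2^j < n \le w$. So, its probability of being in $T$ satisfies $\delta_y \ge n^{-c-1} \ge w^{-c-1}$. Also, $\mu \le 2^{10n}$, and thus $\mu/D_n \le 2^{-n^{c+3}/2}$. The left side of \eqref{eq:condition} is therefore at most
\[
\sum_{n > \log w} 2^n \cdot 4n^{c+1}2^{10n} \cdot 2^{-n^2/128},
\]
which is less than $1$ for large $j$.

We claim that, except with probability $e^{-w^4/2}$ over $T$, there is a set $H \subseteq Y$ of size at most $w^{c+8}$ for which
\begin{equation}
\label{eq:far}
\E_{s_T}\left[\frac12\left\|\E\left[(\rho_\Gamma - \sigma_\Gamma) \otimes R_H \;\middle|\; s_T\right]\right\|_1\right] \ge w^{-4},
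\end{equation}
where $R_H$ also denotes the density matrix of those resource states. The left side is the trace distance between the state of $As_TR_H$ and the state obtained by replacing $A$ with an independent copy of $\sigma_\Gamma$. If the hypothesis of Lemma~\ref{lem:deficit} fails, then $H = \emptyset$ satisfies \eqref{eq:far} by convexity. Otherwise, apply Theorem~\ref{thm:reveal} with $\delta = w^{-c-1}$ and $\tau = w^{-c-5}$. Except with probability $e^{-w^4/2}$, it gives a set $H$ with
\[
|H| \le (7w^2 + 2)w^{c+5} \le w^{c+8} \qquad\text{and}\qquad S(A|s_TR_H) \le \ln d_r - 24.
\]
Replacing $A$ with $\sigma_\Gamma$ makes this conditional entropy equal to $\ln d_r$. By \eqref{eq:continuity}, the two states have trace distance more than $w^{-2}$, which proves the claim.

Fix such $T$ and $H$. Truncating the resource states changes the left side of \eqref{eq:far} by at most $2|H|(e/4)^{\mu/2}$. So, for large $j$,
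\[
\E_{s_T}\left[\tfrac12\|\Delta_{\Gamma,H}\|_1\right] \ge \tfrac12 w^{-4}.
\]

It remains to pass from averages to a typical oracle. The states $\rho_\Gamma \otimes \widetilde{R}_H$ and $\sigma_\Gamma \otimes \widetilde{R}_H$ can be prepared with $\poly(w)$ queries to the gates $\Oracle_n$, together with operations that are fixed by $\cF$. Thus $\frac12\|\Delta_{\Gamma,H}\|_1$ is a $\poly(w)$-Lipschitz function of $s_T$. Furthermore,
\[
\sum_{y \in Y}\frac{1}{D_{|y|}} \le \sum_{n > \log w}2^{n - n^{c+3}} = w^{-\omega(1)}.
\]
So, Lemma~\ref{lem:concentration} with $\xi = w^{-5}$ has failure probability less than $e^{-w^4/2}$ for large $j$. Outside this event, the choice of $H_\Gamma$ guarantees that
\[
\tfrac12\|\Delta_{\Gamma,H_\Gamma}\|_1 \ge \tfrac12\|\Delta_{\Gamma,H}\|_1 \ge \tfrac12 w^{-4} - 2w^{-5}.
\]
Now fix $s_T$ as well. This fixes $\cG_j$, and hence $H_\Gamma$ and $\Pi_\Gamma$. For the same reason as before, $\mathrm{Adv}_\Gamma$ is a $\poly(w)$-Lipschitz function of $s_{Y \setminus T}$. Its mean is $\Tr[\Pi_\Gamma\Delta_{\Gamma,H_\Gamma}] = \frac12\|\Delta_{\Gamma,H_\Gamma}\|_1$, because $\Delta_{\Gamma,H_\Gamma}$ is traceless. A second application of Lemma~\ref{lem:concentration} shows that, except with probability $e^{-w^4/2}$,
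\[
\mathrm{Adv}_\Gamma \ge \tfrac12 w^{-4} - 4w^{-5} \ge 2w^{-5}.\qedhere
\]
\end{proof}

\begin{theorem}
\label{thm:no_prs}
With probability $1$, no PRS exists relative to the oracle. In fact, every state generator can be distinguished from Haar-random by a polynomial-size adversary, with advantage $1/\poly(\lambda)$ for all large $\lambda$. If the generator is uniform, then so is the adversary.
\end{theorem}

\begin{proof}
Level $j$ has at most $2^{w_j^3}$ candidates, and $\sum_j 2^{w_j^3} \cdot 3e^{-w_j^4/2}$ converges. By Lemma~\ref{lem:attack} and the Borel--Cantelli lemma, with probability $1$ every candidate at every sufficiently large level satisfies $\mathrm{Adv}_\Gamma \ge 2w_j^{-5}$. Fix such an oracle.

Consider a state generator whose size is bounded by a polynomial $q(\lambda) \ge \lambda$. Given a large $\lambda$, let $j$ be the least level with $w_j \ge q(\lambda)$. Because $w_j = w_{j-1}^2$, we have $w_j \le q(\lambda)^2$. The circuits of the generator form a level-$j$ candidate $\Gamma$. The attack on $\Gamma$ runs in time $\poly(w_j)$ given the description of $\Gamma$, and approximating its rotations over the gate set costs at most $w_j^{-5}$ in advantage. The resulting advantage is at least $w_j^{-5} \ge q(\lambda)^{-10}$.
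\end{proof}

We remark that the resource states in $H_\Gamma$ play a real role. A non-uniform generator can hard-wire a label that no accessible level reveals, and always output that state. The revealed data is useless against this generator, but the attacker's own copies detect it.

\subsection{One-Wayness and Weak Pseudorandomness}
Call a label of length $n$ \textit{hidden} if it belongs to no $T_j$ with $\log w_j < n$. Let $U_n$ be the set of hidden labels of length $n$. We show that a random hidden label gives a pseudorandom state. This is consistent with Theorem~\ref{thm:no_prs}, because it provides no efficient way to sample a hidden label.

\begin{lemma}
\label{lem:hidden}
With probability $1$, the following hold for all large $n$:
\begin{enumerate}[(1)]
\item $|U_n| \ge \left(1 - \frac12 n^{-c}\right)2^n$.
\item For uniform $y \in U_n$, every oracle circuit of size at most $2^{n/8}$ distinguishes copies of $\ket{\psi_y}$ from copies of a Haar-random state with advantage at most $2^{-n/4}$.
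\end{enumerate}
\end{lemma}

\begin{proof}
The labels of length $n$ fail to be hidden independently, each with probability at most $n^{-c}\sum_{j \ge 4}j^{-2} \le \frac13 n^{-c}$. By a Chernoff bound, (1) fails with probability $\exp\left(-\Omega(2^n/n^c)\right)$.

For (2), fix all of the sets $T_j$ so that (1) holds, and fix $s_y$ for every label outside $U_n$. Let $Q := 2^{n/8}$. By property (b), a circuit of size $Q$ can query level $j$ only if $\log w_j < n$. By property (a), the gates of those levels are now fixed. Consider such a circuit, taking $t \le Q$ copies as input, and let $F(s_{U_n})$ be its signed advantage.

On average over $s_{U_n}$, the experiment with $\ket{\psi_y}$ can be run as follows. Sample the oracle, a uniform $y \in U_n$, and an independent random phase state $\ket{\varphi}$. Then give the circuit $\ket{\varphi}^{\otimes t}$, and replace $\ket{\psi_y}$ by $\ket{\varphi}$ inside $\Oracle_n$. We remove this replacement by the hybrid argument of \cite{BBBV97}. Let $q_{i,y}$ be the squared amplitude on label $y$ in the $i$th query to $\Oracle_n$ when no replacement is made. The replacement moves the final state by at most $2\sum_i\sqrt{q_{i,y}}$. Since $\sum_y q_{i,y} \le 1$, the average of this bound over $y$ is at most $2Q/\sqrt{|U_n|}$. Without the replacement, $\ket{\varphi}$ is independent of the oracle, so Fact~\ref{fact:design} applies. Altogether, for large $n$,
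\[
|\E F| \le \frac{2Q}{\sqrt{|U_n|}} + \frac{4Q^2}{D_n} \le 3 \cdot 2^{-3n/8}.
\]
The function $F$ is $7Q$-Lipschitz. By Lemma~\ref{lem:concentration} with $\xi = 2^{-n}$ and $v \le 2^n/D_n$, we have $|F| \le 2^{-n/4}$ except with probability $2\exp\left(-D_n/2^{O(n)}\right)$. There are at most $2^{Q^3}$ circuits, so a union bound and the Borel--Cantelli lemma complete the proof.
\end{proof}

\begin{theorem}
\label{thm:exist}
With probability $1$, the following hold relative to the oracle, with security parameter $n$:
\begin{enumerate}[(1)]
\item The map $y \mapsto \ket{\psi_y}$, for uniform $y \in \{0,1\}^n$, is an $n^{-c}$-weak PRS.
\item The map $(y_1,\ldots,y_n) \mapsto \ket{\psi_{y_1}} \otimes \cdots \otimes \ket{\psi_{y_n}}$, for independent uniform $y_i \in \{0,1\}^n$, is a pure OWSG. Circuits of size $2^{n/10}$ invert it with probability $2^{-\Omega(n)}$.
\item The states in (2) are the banknotes of a secure private-key quantum money scheme.
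\end{enumerate}
\end{theorem}

\begin{proof}
Fix an oracle that satisfies Lemma~\ref{lem:hidden}. Each $\ket{\psi_y}$ is prepared exactly by one query to $\Oracle_n$. For (1), the advantage of a circuit of size $2^{n/8}$ is at most $\frac12 n^{-c} + 2^{-n/4} \le n^{-c}$ for large $n$.

For (2) and (3), observe that some $y_i$ is hidden, except with probability $2^{-n}$. Condition on the first index $i$ with $y_i \in U_n$, and on the values of all of the other labels. Then $y_i$ is uniform in $U_n$. A circuit can hard-wire $i$ and the other labels, and can prepare and test their states by itself.

Given an inverter of size $2^{n/10}$ that uses $t$ copies, we build a distinguisher that takes $t+1$ copies of a state $\ket{\varphi}$. It runs the inverter with $\ket{\varphi}$ as the $i$th factor, obtaining $(y'_1,\ldots,y'_n)$. It then applies $\Oracle_n$ with label $y'_i$ to the last copy, and accepts if it measures $\ket{\bot}$. Given $y'_i$, this happens with probability $|\braket{\psi_{y'_i}|\varphi}|^2$. When $\ket{\varphi} = \ket{\psi_{y_i}}$, the acceptance probability is at least the conditional success probability of the inverter. When $\ket{\varphi}$ is Haar-random, it is at most
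\[
\sum_{y \in \{0,1\}^n}\E\left[|\braket{\psi_y|\varphi}|^2\right] = \frac{2^n}{D_n}.
\]
The distinguisher has size at most $2^{n/8}$ for large $n$. So, the inverter succeeds with probability at most $2^{-n} + 2^{-n/4} + 2^n/D_n$.

For (3), verify a banknote by measuring the projector onto each of its $n$ factors, and accept if all of them pass. Suppose that a counterfeiter succeeds with non-negligible probability. By averaging, it still does so for some choice of $i$ and the other labels at each $n$. By preparing and verifying the other factors ourselves, we obtain a counterfeiter for the scheme whose banknote is $\ket{\psi_y}$ for uniform $y \in U_n$. That scheme is secure by Lemma~\ref{lem:hidden} and Fact~\ref{fact:money}, which is a contradiction.
\end{proof}

Almost every oracle satisfies both Theorem~\ref{thm:no_prs} and Theorem~\ref{thm:exist}, and this proves Theorem~\ref{thm:main}.

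\section{Discussion}
An immediate question is whether the separation also holds relative to a \textit{classical} oracle. Our proof depends on the fact that a query gives access to $\ket{\psi_y}$ but not to its individual signs. A generator that could read the signs could multiply the signs of many labels together, and this would hide the revealed ones. It would also be good to extend Theorem~\ref{thm:exist} to adversaries with quantum advice, which our union bound does not cover.

There is a quantitative question about amplification as well. Our weak PRS has advantage $n^{-c}$ and output length $n^{c+3}$, so the advantage is larger than the reciprocal of the output length. The proof needs this, because the probability of revealing a state must exceed the coefficient in Theorem~\ref{thm:sdpi_informal}. We do not know whether amplification becomes possible when the advantage is a much smaller inverse polynomial in the output length.

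Finally, Ananth, Qian, and Yuen \cite{AQY22} asked whether pseudorandom states yield pseudorandom \textit{function-like} states with long inputs. A separation along our lines would need to reveal enough to expose a collection of many different states, while leaving each single state pseudorandom up to negligible advantage. Revealing entire descriptions at an inverse polynomial rate is too coarse for that purpose.

\end{document}
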